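\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Optimal boundary regularity for kernels of variable orders]{Optimal boundary regularity for nonlocal operators with kernels of variable orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ generate an isotropic unimodal L\'evy process with unbounded exponent and renewal function $V$. Let $u$ solve $-Lu=f\in L^\infty(D)$ and vanish outside the bounded open set $D$. With no scaling or smoothness assumption on the kernel, we prove that $u\in C^V$ if $D$ is $C^{1,\mathrm{Dini}}$. If $D$ is $C^{1,\alpha}$, then $u/V(d_D)$ has modulus of continuity $\omega(r)+r^\alpha$, where $\omega(r)=r\int_r^\infty V(s\wedge1)s^{-2}ds$. For $n\ge2$ the modulus $\omega$ is optimal for every such operator and every bounded $C^{1,1}$ open set. For the operators of Kim, Kim, Lee and Lee, this replaces a small H\"older exponent by the sharp statement $u/V(d_D)\in C^V$. We also prove a conjecture of Bogdan, Grzywny and Ryznar on exit times, and show that isotropy cannot be dropped.
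\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the behavior near $\partial D$ of the solution of the Dirichlet problem
\begin{equation}\label{pde}
\begin{cases}-Lu=f&\text{in }D,\\ u=0&\text{in }\Rn\setminus D,\end{cases}
\end{equation}
where $D$ is a bounded open set, $f\in L^\infty(D)$, and
\[
Lu(x)=\sigma\Delta u(x)+\frac12\int_{\Rn}\big(u(x+y)+u(x-y)-2u(x)\big)J(|y|)\,dy .
\]
We assume only that $\sigma\ge0$, that $J\ge0$ is non-increasing with $\int(1\wedge|y|^2)J(|y|)dy<\infty$, and that $\sigma>0$ or $\int J(|y|)dy=\infty$. We call such operators \emph{unimodal}. They include $-\phi(-\Delta)$ for every unbounded Bernstein function $\phi$ with $\phi(0+)=0$.

\subsection{Probabilistic point of view}

The operator $L$ generates an isotropic unimodal L\'evy process $X$ with exponent
\[
\psi(|\xi|)=\sigma|\xi|^2+\int_{\Rn}(1-\cos\xi\cdot y)J(|y|)\,dy .
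\]
For $f=1$, the solution of \eqref{pde} is the mean exit time $\E^x\tau_D$. Its decay at the boundary is described by the \emph{renewal function} $V$ of the ladder height process of one coordinate of $X$. This function vanishes on $(-\infty,0]$, is continuous, increasing and subadditive, and is determined by
\begin{equation}\label{defV}
\int_{[0,\infty)}e^{-pt}\,dV(t)=\exp\Big(-\frac1\pi\int_0^\infty\frac{p\log\psi(\zeta)}{p^2+\zeta^2}\,d\zeta\Big),\qquad p>0;
\end{equation}
see \cite[Section 2]{BGR}. One has $V(r)\asymp\psi(1/r)^{-1/2}$. Multiplying $L$ by a constant, \emph{we normalize $V(1)=1$}.

\subsection{Analytic point of view}

A \emph{solution} of \eqref{pde} is a function $u\in C(\Rn)$ which vanishes outside $D$ and satisfies $-\int uL\varphi=\int f\varphi$ for all $\varphi\in C_c^\infty(D)$. For continuous $f$ it is also a viscosity solution (Section \ref{s:limit}).

The function $V(x_n)$ is $L$-harmonic in a half-space, so $u/V(d_D)$ plays the role of a normal derivative. We will show that its regularity is governed by
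\[
\omega(r)=r\int_r^\infty\frac{V(s\wedge1)}{s^2}\,ds=\int_1^\infty\frac{V(rs\wedge1)}{s^2}\,ds .
\]
The function $\omega$ is non-decreasing, $\omega(r)/r$ is non-increasing, and $\omega(r)\ge V(r\wedge1)$. Moreover $\omega(r)\ge\frac r2\log\frac er$ for $r\le1$. If $V(R)/V(r)\le C(R/r)^{\alpha_2}$ for $r\le R\le1$ with some $\alpha_2<1$, then $\omega\asymp V$ on $(0,1]$. For $L=\Delta$ we get $\omega(r)=r\log(e/r)$. For $L=-\log(1-\Delta)$, and for $J(r)=r^{-n}\1_{(0,1)}(r)$, we get $\omega(r)\asymp(\log(e/r))^{-1/2}$.

\subsection{History}

For the fractional Laplacian $(-\Delta)^s$ in $C^{1,1}$ domains, Ros-Oton and Serra \cite{RS1} proved that $u\in C^s$ and that $u/d_D^s$ is H\"older continuous. The quotient is $C^s$ in smooth domains when $s\neq1/2$ \cite{Gru}. For stable operators it is $C^{s-\eps}$ in $C^{1,1}$ domains \cite{RS2}, and, for kernels comparable to $|y|^{-n-2s}$, it is $C^\alpha$ in $C^{1,\alpha}$ domains with $\alpha<s$ \cite{RS3}.

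Inhomogeneous kernels of order $2s$ were treated by Ros-Oton and Weidner \cite{RW}. Grube and Ros-Oton \cite{GR} then covered all symmetric L\'evy operators with symbol comparable to $|\xi|^{2s}$. They obtain $C^s$ regularity and a Hopf lemma under a Dini-type condition on the domain, and $C^{s-\eps}$ regularity for the ratio of two solutions. Their operators need not be isotropic, but the order is fixed.

For variable orders, the closest work is that of Kim, Kim, Lee and Lee \cite{KKLL}. They assume that $\sigma=0$, that $\psi$ has weak scaling at infinity with exponents $0<2\alpha_1\le2\alpha_2<2$, that $J$ satisfies further regularity conditions, and that $D$ is $C^{1,1}$. They prove $u\in C^V$ and $u/V(d_D)\in C^\eps$ for some unspecified $\eps>0$. Earlier, Bogdan, Grzywny and Ryznar \cite{BGR} showed $\E^x\tau_D\asymp V(d_D(x))$ in $C^{1,1}$ sets under a Harnack-type hypothesis on $V'$.

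Two particular operators of non-power order have been studied recently. For the logarithmic Laplacian, the optimal decay is in \cite{HLS} and a log-H\"older estimate for the quotient is in \cite{Log}. For the symbol $|\xi|^{2s}\log|\xi|^2$, whose kernel changes sign, Chen, Chen and Hauer \cite{CCH} found the sharp modulus of the quotient in $C^{1,\alpha}$ sets. We know of no sharp result on the quotient for a general class of variable orders, and of no general result on it without scaling.

\subsection{Notation}

We write $x=(x',x_n)$, $H=\{x_n>0\}$, $B_r=B(0,r)$, $Q_r=\{|x'|<r,\ |x_n|<r\}$ and $d_E=\operatorname{dist}(\cdot,E^c)$. If $n=1$, the variable $x'$ is absent. The space $C^h(D)$ has the norm $\sup|v|+\sup_{x\neq y}|v(x)-v(y)|/h(|x-y|)$.

Let $\varpi$ be concave and increasing on $[0,\infty)$, with $\varpi(0)=0$ and
\[
\varpi^*(r):=\int_0^r\frac{\varpi(s)}s\,ds<\infty .
\]
Then $\varpi^*$ is concave and $\varpi\le\varpi^*$. A bounded open set is $C^{1,\mathrm{Dini}}$ if, in a ball of fixed radius about each boundary point, it is the epigraph over the tangent plane of a function whose gradient has such a modulus $\varpi$. It is $C^{1,\alpha}$ if $\varpi(s)=Cs^\alpha$. For $n=1$ we mean a finite union of intervals with disjoint closures.

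\subsection{Main theorems}

In the first three theorems, $L$ is any unimodal operator with $V(1)=1$.

\begin{theorem}[H\"older estimates up to the boundary]\label{t1}
Let $D$ be a bounded $C^{1,\mathrm{Dini}}$ open set and $f\in L^\infty(D)$. Then \eqref{pde} has a unique solution $u$, and
\[
|u(x)-u(y)|\le C\|f\|_{L^\infty(D)}V(|x-y|),\qquad x,y\in\Rn .
\]
If $f=1$, then $u\ge C^{-1}V(d_D)$. The constant $C$ depends only on $n$ and $D$.
\end{theorem}

\begin{theorem}[Boundary estimates]\label{t2}
In the setting of Theorem \ref{t1}, $w=u/V(d_D)$ extends continuously to $\overline D$. If $D$ is $C^{1,\alpha}$ with $0<\alpha\le1$, then
\[
|w(x)-w(y)|\le C\|f\|_{L^\infty(D)}\big(\omega(|x-y|)+|x-y|^\alpha\big),\qquad x,y\in D,
\]
with $C=C(n,\alpha,D)$. In particular, $\|w\|_{C^\omega(D)}\le C\|f\|_{L^\infty(D)}$ if $D$ is $C^{1,1}$.
\end{theorem}

\begin{theorem}[Optimality]\label{t3}
Let $n\ge2$ and let $D$ be a bounded $C^{1,\alpha}$ open set. Suppose that $r^\alpha/\omega(r)$ is bounded on $(0,1]$, which is always so for $\alpha=1$. Then for each $z\in\partial D$ there are $f\in L^\infty(D)$ and $c>0$ such that
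\[
\osc_{D\cap B(z,r)}\frac u{V(d_D)}\ge c\,\omega(r)\qquad\text{for all small }r>0 .
\]
\end{theorem}

Under the hypotheses of \cite{KKLL} we have $\omega\asymp V$ on $(0,1]$. Thus $u/V(d_D)\in C^V(D)\subset C^{\alpha_1}(D)$, and $V$ is the best modulus when $n\ge2$. The Dini condition cannot be omitted from Theorem \ref{t1}, already for $L=\Delta$ \cite{AN}.

The last theorem examines the two structural hypotheses that remain. Part (a) was conjectured in \cite[Section 1]{BGR}. Part (b) shows that, unlike in \cite{GR}, comparability of the symbol to an isotropic one is not enough.

\begin{theorem}[Beyond unimodal operators]\label{t4}
\begin{enumerate}
\item[(a)] For every isotropic L\'evy process with unbounded exponent, unimodal or not,
\[
\E^x\tau_{B_r}\ge c(n)V(r)V(r-|x|),\qquad x\in B_r,\ r>0 .
\]
\item[(b)] There are a symmetric L\'evy process in $\R^2$ with exponent comparable to $\log(1+|\xi|^2)$ and a smooth bounded domain $D$ such that $\E^x\tau_D/V(d_D(x))$ is unbounded. Here $V$ is the renewal function of any one-dimensional projection.
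\end{enumerate}
\end{theorem}

Some questions are left open. We do not know whether Theorem \ref{t2} holds for isotropic operators which are not unimodal when $n\ge2$. We do not claim that the term $r^\alpha$ is optimal for each individual operator. For $n=1$ the modulus $\omega$ need not be optimal, as $L=\Delta$ shows.

The Harnack inequality can fail in our class, so we do not use the method of Krylov followed in \cite{RS1,KKLL}. We approximate $L$ by generators of random walks and prove estimates that do not depend on the walk. In a half-space we use the classical Wiener--Hopf factorization, and estimate first and second differences of the renewal measure in total variation. We reach curved boundaries by comparing with flat problems on dyadic scales.

Several ingredients come from earlier work. The use of $V$ as a barrier goes back to \cite{KSV,BGR}. A one-dimensional factorization and dyadic flat approximations are used in \cite{GR}. Our mean value kernels adapt the obstacle problem construction of Caffarelli \cite{Caf}, in the form of the divisible sandpile \cite{LP}; related kernels appear in \cite{GK}.

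Section \ref{s:pre} collects the tools. Theorem \ref{t1} is proved in Section \ref{s:holder}, Theorems \ref{t2} and \ref{t3} in Section \ref{s:bdry}, and Theorem \ref{t4} in Section \ref{s:beyond}.

\section{Preliminaries}\label{s:pre}

We call $L$ \emph{bounded} if $\sigma=0$ and $J$ is non-increasing, bounded, compactly supported and not a.e.\ zero. \emph{In Sections \ref{s:pre}--\ref{s:bdry} the operator is bounded unless we say otherwise.} Functions are Borel and defined everywhere. Constants in this section depend only on $n$.

\subsection{Random walks}

Write $J(y)=J(|y|)$, $\lambda=\int J$ and $P=J/\lambda$. Let $(S_k)$ be the random walk with step density $P$ and $S_0=0$. Then $Lv=J*v-\lambda v$ for locally bounded functions and for Radon measures.

Let $E$ be contained in a half-space. The walk leaves $E$ almost surely, so optional stopping gives the \emph{maximum principle}: if $v$ is locally bounded and bounded above, $Lv\ge0$ in $E$ and $v\le0$ outside $E$, then $v\le0$. Put
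\[
G_E(x,A)=\lambda^{-1}\sum_{k\ge0}\PP\big(x+S_k\in A,\ x+S_i\in E\text{ for all }i\le k\big).
\]
The potential $G_Ef(x)=\int f(y)G_E(x,dy)$ vanishes outside $E$ and solves $-Lv=f$ in $E$.

Since $J$ is non-increasing, $J=\int|B_\ell|^{-1}\1_{B_\ell}\,m(d\ell)$ a.e.\ for a finite measure $m$. Hence $\psi(r)=\int\psi_0(\ell r)m(d\ell)$, where $\psi_0(s)=\fint_{B_1}(1-\cos sy_1)dy\asymp1\wedge s^2$. Also $|s\psi_0'(s)|\le C(1\wedge s^2)$, by an integration by parts for large $s$. Therefore
\begin{equation}\label{psi}
\psi(1/r)\asymp h(r):=\int\Big(1\wedge\frac{\ell^2}{r^2}\Big)m(d\ell),\qquad\Big|\log\frac{\psi(r)}{\psi(s)}\Big|\le C\Big|\log\frac rs\Big| .
\end{equation}
The divergence theorem gives, for $\varphi\ge0$,
\begin{equation}\label{sym}
\frac1{|B_\ell|}\int\big|\1_{B(x+a,\ell)}-\1_{B(x,\ell)}\big|\varphi\le\frac{n|a|}\ell\sup_{0\le s\le1}\fint_{\partial B(x+sa,\ell)}\varphi .
\end{equation}

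\subsection{Renewal function}

Define
\begin{gather*}
\U(A)=\lambda^{-1/2}\sum_{k\ge0}\PP(S_k\in A,\ S_1,\dots,S_k\in H),\\
V(t)=\U(y_n<t),\qquad W_\eps(t)=V(t+\eps)-V(t-\eps).
\end{gather*}
The measure $\U$ is invariant under $y'\mapsto-y'$. It is the sum of $\lambda^{-1/2}\delta_0$ and an absolutely continuous measure on $H$. So $V$ vanishes on $(-\infty,0]$, is continuous on $(0,\infty)$, and $V(0+)=\lambda^{-1/2}>0$. The next lemma is classical; see \cite[Chapters XII and XVIII]{Fel}. Part (d) shows that $V$ satisfies \eqref{defV}.

\begin{lemma}\label{l:WH}
\begin{enumerate}
\item[(a)] $\U(y_n\in I)\le V(|I|)$ for every interval $I$ of positive length. Hence $V$ is subadditive, and $V(t)/t\le2V(s)/s$ for $0<s\le t$.
\item[(b)] $L\U=0$ and $L[V(x_n)]=0$ in $H$.
\item[(c)] $G_Hf(x)=\int_{\{y_n<x_n\}}g(x-y)\,\U(dy)$, where $g(z)=\int f(z+y)\,\U(dy)$.
\item[(d)] For $p>0$,
\[
\widehat\U(\xi',p):=\int e^{i\xi'\cdot y'-py_n}\,\U(dy)=\exp\Big(-\frac1\pi\int_0^\infty\frac{p\log\psi\big(\sqrt{|\xi'|^2+\zeta^2}\big)}{p^2+\zeta^2}\,d\zeta\Big).
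\]
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing the order of the steps shows that $\lambda^{1/2}\U$ is the renewal measure of the points at which the last coordinate of the walk attains a new maximum. Restarting at the first such point with $y_n\in I$ gives (a). Splitting a path at the minimum of its last coordinate gives (c).

By definition, $\U=P*\U$ on $H$. Since the walk leaves $H$, we also have $(P*\U)(y_n\le0)=\lambda^{-1/2}$. Thus $(P*\U)(y_n<t)=V(t)$ for $t>0$, which proves (b).

For $0<q<1$, let $\U_q$ be $\lambda^{1/2}\U$ with the $k$-th term weighted by $q^k$. It is the unique finite measure with $\U_q=\delta_0+\1_H(qP*\U_q)$. The convolution exponential $\exp(\sum_{k\ge1}q^k\1_HP^{*k}/k)$ also solves this equation, because its convolution with $\delta_0-qP$ is $\exp(-\sum_{k\ge1}q^k\1_{H^c}P^{*k}/k)$, which is carried by $H^c$. By symmetry,
\[
\int_He^{i\xi'\cdot y'-py_n}P^{*k}(y)\,dy=\frac1\pi\int_0^\infty\frac{p\,\widehat P(\xi',\zeta)^k}{p^2+\zeta^2}\,d\zeta .
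\]
Sum over $k$, let $q\uparrow1$ and use $\psi=\lambda(1-\widehat P)$ to get (d).
\end{proof}

By (a) and (c), if $|f|\le\1_{\{y_n\in I\}}$ in $H$, with $I\subset(-\infty,\kappa]$ and $\kappa>0$, then
\begin{equation}\label{slab}
|G_Hf(x)|\le V(|I|)\min\{V(x_n),W_\kappa(x_n)\}.
\end{equation}

\begin{lemma}\label{l:V}
For $R,t,\rho>0$ we have $h(R)\asymp V(R)^{-2}$, and
\begin{gather}
\int\Big(1\wedge\frac\ell R\Big)V(\ell)\,m(d\ell)\le\frac C{V(R)},\label{int}\\
\U(y_n<t,\ |y'|>\rho)\le C\frac t\rho V(t).\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{l:WH}(a) gives $\widehat\U(0,1/R)\asymp V(R)$. Lemma \ref{l:WH}(d) and \eqref{psi} give $\widehat\U(0,1/R)\asymp h(R)^{-1/2}$. This proves the first claim.

Let $K(\ell)=\int_{(0,\ell]}s^2m(ds)\le\ell^2h(\ell)$ and $T(\ell)=m([\ell,\infty))\le h(\ell)$. Then
\begin{gather*}
\int_{(0,R]}\ell V(\ell)\,m(d\ell)\le C\int_{(0,R]}\frac{dK}{\sqrt K}\le C\sqrt{K(R)}\le\frac{CR}{V(R)},\\
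\int_{(R,\infty)}V(\ell)\,m(d\ell)\le C\int_{(R,\infty)}\frac{-dT}{\sqrt T}\le C\sqrt{T(R)}\le\frac C{V(R)} .
\end{gather*}
This is \eqref{int}. Finally, Lemma \ref{l:WH}(d) and \eqref{psi} give
\[
\log\frac{\widehat\U(0,p)}{\widehat\U(\xi',p)}\le\frac Cp\int_0^\infty\log\Big(1+\frac{|\xi'|^2}{\zeta^2}\Big)d\zeta=\frac{C|\xi'|}p .
\]
With $p=1/t$ we get $\int(1-\cos\xi'\cdot y')e^{-y_n/t}\,\U(dy)\le Ct|\xi'|V(t)$. Averaging over $|\xi'|<1/\rho$ gives \eqref{tail}.
\end{proof}

\subsection{Mean value kernels}

\begin{lemma}\label{l:mean}
For each $t>0$ there are a finite measure $k_t\ge0$ carried by $\overline B_t$ and a probability density $\mu_t=\int|B_\ell|^{-1}\1_{B_\ell}\,m_t(d\ell)$ such that $\delta_0+Lk_t=\mu_t$ and
\begin{equation}\label{mt}
\int\Big(\frac1\ell+\frac1t\Big)V(t+\ell)\,m_t(d\ell)\le C\frac{V(t)}t .
\end{equation}
Moreover, if $0<|a|\le t$ and $v$ is locally bounded, then
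\begin{gather}
\int|\mu_t(y-a)-\mu_t(y)|\Big(1+\frac{|y|}t\Big)V(t+|y|)\,dy\le C\frac{|a|}tV(t),\label{mu}\\
|v(x+a)-v(x)|\le\int|\mu_t(y-a)-\mu_t(y)|\,|v(x+y)|\,dy+CV(t)V(|a|)\sup_{\overline{B(x,2t)}}|Lv| .\label{interior}
\end{gather}
\end{lemma}

\begin{proof}
Let $\theta=1/|B_t|$, $k^0=\lambda^{-1}\delta_0$ and $k^{j+1}=\lambda^{-1}\big(\delta_0+(J*k^j-\theta)_+\big)$. This sequence increases. Each $J*k^j$ is radially non-increasing, since convolution preserves that property. The measure
\[
\delta_0+Lk^{j+1}=J*k^{j+1}-(J*k^j-\theta)_+\ge(J*k^j)\wedge\theta
\]
has mass one. So the ball $\{J*k^j>\theta\}$ lies in $\overline B_t$, and $k^j\le G_{\overline B_t}(0,\cdot)$ by induction. The limit $k_t$ is therefore finite. The density $\mu_t:=\delta_0+Lk_t=(J*k_t)\wedge\theta$ is compactly supported and radially non-increasing, so it has the stated form. For functions and for measures we have
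\begin{equation}\label{mvp}
v=\mu_t*v-k_t*Lv .
\end{equation}

From $\mu_t\le\theta$ we get $\int\ell^{-n}m_t(d\ell)\le t^{-n}$, hence $\int\ell^{-1}m_t(d\ell)\le1/t$. Applying \eqref{mvp} to $V(x_n)$ at $2te_n$ gives
\[
\int V(\ell)\,m_t(d\ell)\le C\int V(2t+y_n)\mu_t(y)\,dy=CV(2t).
\]
These two bounds and Lemma \ref{l:WH}(a) give \eqref{mt}. Then \eqref{mu} follows from \eqref{sym}.

Let $e=a/|a|$. The measure $k_t$ is an atom at $0$ plus a radially non-increasing density, so the total variation of $k_t(\cdot-a)-k_t$ is at most $2k_t(|y\cdot e|\le|a|/2)$. By \eqref{slab} in the half-space $\{y\cdot e>-2t\}$, this is at most $2V(2t)V(|a|)$. Now \eqref{interior} follows from \eqref{mvp}.
\end{proof}

\begin{lemma}\label{l:CV}
Let $E$ be open and $x\in E$. Suppose $|v|\le V(d_E)$ in $\Rn$ and $|Lv|\le1/V(d_E(x))$ in $B(x,d_E(x)/2)$. Then $|v(y)-v(x)|\le CV(|y-x|)$ for all $y\in\Rn$.
\end{lemma}

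\begin{proof}
Put $t=d_E(x)/5$. If $|y-x|>t$, use the bound on $v$. Otherwise use \eqref{interior}, \eqref{mu} and $V(t)|a|/t\le2V(|a|)$.
\end{proof}

The next lemma says that on average $W_\eps$ has size $\eps$, however slowly $V$ decays.

\begin{lemma}\label{l:W}
For all $\eps,\ell,R,\rho>0$, $s\in\R$ and $x\in\Rn$,
\begin{gather}
W_\eps(s)\le C\eps\frac{V(|s|)}{|s|}\quad(s\ne0),\qquad\fint_{B_\ell}W_\eps(s+y_n)\,dy\le C\eps\frac{V(\ell)}\ell,\label{W1}\\
\int\Big(1\wedge\frac{|y|^2}{R^2}\Big)W_\eps(s+y_n)J(y)\,dy\le\frac{C\eps}{RV(R)},\label{W2}\\
\fint_{\partial B(x,\ell)}W_\eps(y_n)\1_{\{|y-(x',0)|\ge\rho\}}\le C\eps\frac{V(\rho)}\rho .\label{W3}
\end{gather}
\end{lemma}

\begin{proof}
Applying \eqref{interior} and \eqref{mu} to $V(x_n)$ gives $V(s+a)-V(s)\le CaV(s)/s$ for $0<a\le s/5$. This proves the first bound in \eqref{W1} when $\eps\le|s|/12$. For larger $\eps$ use $W_\eps\le V(2\eps)$. The second bound follows from
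\begin{equation}\label{W4}
\int_{s-\ell}^{s+\ell}W_\eps=\int_{s-\eps}^{s+\eps}W_\ell\le2\eps V(2\ell).
\end{equation}
Integrating it against $(1\wedge\ell^2/R^2)m(d\ell)$ and using \eqref{int} gives \eqref{W2}.

In \eqref{W3}, use the pointwise bound where $|y_n|\ge\rho/2$. Elsewhere $|y'-x'|\ge\rho/2$. On that part of the sphere the distribution of $y_n$ has density $c_n\ell^{-1}(|y'-x'|/\ell)^{n-3}\le C/\rho$, so \eqref{W4} applies.
\end{proof}

\section{H\"older regularity up to the boundary}\label{s:holder}

\subsection{Barriers}

\begin{lemma}\label{l:barrier}
Let $R,\eps>0$. Suppose that
\begin{equation}\label{hyp}
Lv=0\ \text{ in }H\cap Q_R,\qquad v=0\ \text{ in }Q_R\setminus H,\qquad|v|\le W_\eps(x_n)\ \text{ in }\Rn .
\end{equation}
Then $|v|\le C(n)\frac\eps RV(x_n)$ in $Q_{R/2}$.
\end{lemma}

\begin{proof}
Put $\eta=\eps/R$ and $\tilde v=v\1_{\{x_n>-R\}}$. By \eqref{W2}, $|L\tilde v|\le C\eta/V(R)$ in $H\cap Q_R$.

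We have $L[W_\eps(x_n)]\le0$ in $H$. Indeed, $V(x_n+\eps)$ is harmonic there, and $V(x_n-\eps)$ is harmonic where $x_n>\eps$ and attains its minimum elsewhere. Let $\chi(x')\in[0,1]$ be a smooth cutoff at scale $R$, equal to $0$ for $|x'|\le R/2$ and to $1$ for $|x'|\ge R$. By the symmetry $y'\mapsto-y'$ and \eqref{W2},
\[
L(\chi W_\eps)(x)\le\frac12\int\big(\chi(x'+y')+\chi(x'-y')-2\chi(x')\big)W_\eps(x_n+y_n)J(y)\,dy\le\frac{C\eta}{V(R)}
\]
for $x\in H$. For a large constant $K=K(n)$, put
\[
\Theta=\chi(x')W_\eps(x_n)+K\eta\Big(V(x_n)+\frac{G_H\1_{\{y_n<R\}}}{V(R)}\Big).
\]
Then $L\Theta\le-|L\tilde v|$ in $H\cap Q_R$. Outside this set $\Theta\ge|\tilde v|$; for $x_n\ge R$ this follows from \eqref{W1}. So $|\tilde v|\le\Theta$ by the maximum principle. By \eqref{slab}, $\Theta\le2K\eta V(x_n)$ in $Q_{R/2}$.
\end{proof}

\subsection{Potential operator}\label{s:pot}

From now on $D$ is a bounded $C^{1,\mathrm{Dini}}$ open set, $d=d_D$ and $V(1)=1$. Constants may depend on $n$ and $D$. Given a boundary point, we use coordinates in which it is the origin and $e_n$ is the inner normal. After multiplying $\varpi$ by a constant, we have
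\begin{gather}
\big(y_n-|y|\varpi(|y|)\big)_+\le d(y)\le\big(y_n+|y|\varpi(|y|)\big)_+,\qquad y\in\Rn,\label{G1}\\
|d(te_n+a)-t-a_n|\le|a|\varpi(t)\qquad\text{if }d(te_n)=t\text{ and }|a|\le t/2.\label{G2}
\end{gather}
The first holds because the boundary points relevant to $y$ lie in $\overline B_{2|y|}$. The second holds because $\nabla d$ is a.e.\ the normal at the nearest boundary point, which lies in $\overline B_{3t}$. We write $\Gamma=\{x_n>|x|/2\}$.

\begin{proposition}\label{p:decay}
Let $f$ be a bounded function on $\Rn$ vanishing outside a ball of radius $\rho\le1+\diam D$ centered in $\overline D$. Put $N=V(\rho)\sup|f|$. Then $|G_Df|\le CNV(d)$. Moreover, $G_D1\ge C^{-1}V(d)$.
\end{proposition}

\begin{proof}
Let $u=G_Df$ and $A=\sup_D|u|/V(d)$. By \eqref{slab} in a half-space containing $D$, we have $|u|\le CN$. Since $V(0+)>0$, it follows that $A<\infty$.

\emph{Step 1: flat problems.} Fix a boundary point. Let $R_0\le1$ be chosen below, and put $R_k=2^{-k}R_0$, $Q^k=Q_{R_k}$ and $\eps_k=3R_k\varpi(3R_k)$. Let $u_{-1}=G_Hf$. For $k\ge0$ let $u_k$ solve
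\[
-Lu_k=f\ \text{ in }H\cap Q^k,\qquad u_k=0\ \text{ in }Q^k\setminus H,\qquad u_k=u\ \text{ outside }Q^k .
\]
We claim that
\begin{equation}\label{uk}
|u-u_k|\le C(n)(A+N)W_{\eps_k}(x_n)\quad\text{in }\Rn,\qquad k\ge0 .
\end{equation}

By \eqref{G1}, $|u|\le AV(x_n+\eps_k)$ in $Q_{2R_k}$, and $|u|\le AV(|x|)$ everywhere. By \eqref{int}, the function $\bar u_k=u_k\1_{Q_{2R_k}}$ satisfies $|L\bar u_k+f|\le C(n)A/V(R_k)$ in $H\cap Q^k$. The maximum principle and \eqref{slab} give
\[
|\bar u_k|\le AV(x_n+\eps_k)+G_H|f|+\frac{C(n)A}{V(R_k)}G_H\1_{\{y_n<R_k\}}\le C(n)(A+N)V(x_n+\eps_k).
\]
So \eqref{uk} holds in $Q^k\cap\{x_n\le\eps_k\}$, and it is trivial outside $Q^k$. In the remaining set $Q^k\cap\{x_n>\eps_k\}\subset D\cap H$, both $u-u_k$ and $W_{\eps_k}(x_n)$ are harmonic. The maximum principle proves \eqref{uk}.

\emph{Step 2: upper bound.} Let $v_k=u_k-u_{k-1}$ for $k\ge0$. Then $v_k$ is harmonic in $H\cap Q^k$ and vanishes in $Q^k\setminus H$. With $\kappa=2(1+\diam D)$,
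\begin{equation}\label{vk}
|v_0|\le CNW_\kappa(x_n),\qquad|v_k|\le C(n)(A+N)W_{\eps_{k-1}}(x_n)\quad(k\ge1).
\end{equation}
For $v_0$ we used \eqref{slab}, together with the facts that $|u_0|\le CN$ and that $u_0$ vanishes outside $\{|x_n|\le\kappa/2\}$, where $W_\kappa\ge1$.

Let $x\in\Gamma\cap B_{R_k/2}$, and choose $j\ge k$ with $R_j/4\le|x|<R_j/2$. Write $u-u_k=\sum_{k<i\le j}v_i+(u-u_j)$. Apply Lemma \ref{l:barrier} to each $v_i$, and apply \eqref{uk} and \eqref{W1} to the last term. Since $\sum_{i\ge k}\varpi(R_i)\le C\varpi^*(R_k)$, we get
\begin{equation}\label{cone}
|u-u_k|\le C_1(A+N)\varpi^*(R_k)V(x_n)\quad\text{in }\Gamma\cap B_{R_k/2},\qquad C_1=C_1(n)\ge1 .
\end{equation}
Fix $R_0$ so that $C_1\varpi^*(R_0)\le1/2$. Then $\Gamma\cap B_{R_0}\subset D$ by \eqref{G1}. Also $|u_0|\le CNV(x_n)$ in $B_{R_0/2}$, by \eqref{slab} and Lemma \ref{l:barrier} applied to $v_0$.

If $d(x)<R_0/2$, take the origin at a boundary point nearest to $x$, so that $x=d(x)e_n$. Then \eqref{cone} with $k=0$ gives $|u(x)|/V(d(x))\le CN+A/2$. If $d(x)\ge R_0/2$, this quotient is at most $CN$. Hence $A\le CN$.

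\emph{Step 3: lower bound.} Let $R>0$ and $\theta\in(0,1)$. By Lemma \ref{l:WH}(c), the function $\Psi_0=G_H\1_{\{y_n<\theta R\}}$ depends only on $x_n$, and $\Psi_0\ge\frac12V(\theta R)V(x_n)$ for $x_n\le\theta R/2$. By \eqref{slab} and \eqref{W1}, we can fix $\theta=\theta(n)$ so that $\Psi_0\le\frac14V(\theta R)V(x_n)$ for $x_n\ge R$. Then
\[
\Psi=\big(\Psi_0-\tfrac14V(\theta R)V(x_n)\big)_+
\]
vanishes outside $\{0<x_n<R\}$, satisfies $\Psi\le V(R)^2$, and has $-L\Psi\le1$ in $H$. With $\chi$ as in Lemma \ref{l:barrier}, we get $-L((1-\chi)\Psi)\le1+C(n)V(R)^2h(R)\le C(n)$ in $H$. By the maximum principle,
\[
G_{H\cap Q_R}1(te_n)\ge c(n)V(R)V(t),\qquad0<t\le\theta R/2 .
\]

Now take $f=\1_{Q^k}$ with $k\ge1$, so that $N\le2V(R_k)$. Then $u\ge0$, and hence $u_k\ge G_{H\cap Q^k}1$. By \eqref{cone},
\[
G_D1(te_n)\ge u(te_n)\ge\big(c(n)-C\varpi^*(R_k)\big)V(R_k)V(t),\qquad0<t\le\theta R_k/2 .
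\]
Fix $k=k(n,D)$ large and use $V(R_k)\ge R_k/2$. This gives the lower bound where $d\le\theta R_k/2$. At any other point of $D$, compare $G_D1$ with a smooth bump $\zeta$ of radius $\theta R_k/4$, for which $|L\zeta|\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}\label{s:limit}

Extend $f$ by zero and choose a representative with $\sup|f|=\|f\|_{L^\infty(D)}$. For bounded $L$, both estimates of the theorem hold for $u=G_Df$, by Proposition \ref{p:decay} and Lemma \ref{l:CV}.

Now let $L$ be unimodal. Let $L_k$ be the bounded operator with kernel
\[
J_k=(J\wedge k)\1_{B_k}+c_n\sigma k^{n+2}\1_{B_{1/k}},\qquad c_n=2\Big/\int_{B_1}y_1^2\,dy .
\]
Then $L_k\varphi\to L\varphi$ uniformly for $\varphi\in C_c^\infty$, and $\psi_k\to\psi$ pointwise. By \eqref{psi} and dominated convergence, the Laplace transforms \eqref{defV} converge. Since $V$ is continuous, $V_k\to V$ locally uniformly. Multiplying $J_k$ by $V_k(1)^2\to1$, we may assume $V_k(1)=1$.

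The solutions $u^{(k)}$ for $L_k$ vanish outside $D$ and satisfy $|u^{(k)}(x)-u^{(k)}(y)|\le C\|f\|_\infty V_k(|x-y|)$. Since $V(0+)=0$, the Arzel\`a--Ascoli argument gives a subsequence converging uniformly to a continuous function $u$. This function solves \eqref{pde} and inherits both estimates.

For uniqueness, let $v$ solve \eqref{pde} with $f=0$. Its mollification $v_\eps$ satisfies $Lv_\eps=0$ in $\{d>\eps\}$. For small $\xi\neq0$, the function $q=-\cos(\xi\cdot x)$ has $Lq>0$ on $\overline D$. So for $\delta>0$, the functions $\pm v_\eps+\delta q$ have no global maximum in $\{d>\eps\}$. Letting $\delta\to0$ and then $\eps\to0$ gives $v=0$. \qed

\medskip
By uniqueness, the whole sequence $u^{(k)}$ converges to $u$. If $f$ is continuous, the mollifications of $u$ are classical solutions whose right-hand sides converge locally uniformly. So $u$ is a viscosity solution, and in the setting of \cite{KKLL} it is the solution studied there, up to sign.

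\section{Boundary regularity}\label{s:bdry}

\subsection{The half-space}

Here constants depend only on $n$ and on an exponent $\gamma\in[0,1)$. We write $V_\gamma(s)=s^\gamma V(s)$.

\begin{proposition}\label{p:flat}
Let $r>0$. Let $b\ge0$ be non-increasing, right-continuous, constant on $[0,2r)$, and tend to $0$ at infinity. Let $F$ be bounded, vanish for large $y_n$, and satisfy $|F(y)|\le|y|^\gamma b(y_n)$ in $H$. Then
\[
\osc_{H\cap B_r}\frac{G_HF}{V(x_n)}\le Cr\int_r^\infty\frac{V_\gamma(s)b(s)}{s^2}\,ds .
\]
\end{proposition}

\begin{proof}
Extend $F$ by zero outside $H$. The function $b$ is a superposition of the functions $\1_{[0,R)}$ with $R\ge2r$. Decomposing $F$ accordingly, we may assume $|F(y)|\le|y|^\gamma\1_{\{y_n<R\}}$. Put $I_\gamma=r\int_r^RV_\gamma(s)s^{-2}ds$ and $\NN_a=\U(\cdot-a)-\U$. By \eqref{tail},
\begin{equation}\label{moment}
\int_{\{y_n<t\}}|y|^\gamma\,\U(dy)\le CV_\gamma(t).
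\end{equation}

\emph{Step 1: first differences.} Let $|a|\le r$ and $t\ge2r$. By \eqref{mvp} and Lemma \ref{l:WH}(b), we have $\NN_a=(\mu_{t/2}(\cdot-a)-\mu_{t/2})*\U$ on $\{y_n>t\}$. So \eqref{moment} and \eqref{mu} give
\[
\int_{\{t<y_n\le2t\}}|y|^\gamma\,d|\NN_a|\le C\int|\mu_{t/2}(z-a)-\mu_{t/2}(z)|\,V_\gamma(t+|z|)\,dz\le C\frac rtV_\gamma(t).
\]
By \eqref{moment}, the integral over $\{y_n\le2r\}$ is at most $CV_\gamma(r)$. Summing over $t=2^ir$ gives
\begin{equation}\label{first}
\int_{\{y_n<R\}}|y|^\gamma\,d|\NN_a|\le CI_\gamma .
\end{equation}
This holds for all $R\ge2r\ge2|a|$, and also with the exponent $0$. Take $r=|a|$ and use $V(s)/s\le2V(|a|)/|a|$. We obtain
\begin{equation}\label{firstlog}
\int_{\{y_n<s\}}(|y|+s)^\gamma\,d|\NN_a|\le Cs^\gamma V(|a|)\log\frac s{|a|},\qquad s\ge2|a| .
\end{equation}

\emph{Step 2: second differences.} Let $a_n=0$. Then $L\NN_a=0$ in $H$. So for $t\ge2|a|$,
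\[
\NN_a+\NN_{-a}=\big(\mu_{t/2}-\mu_{t/2}(\cdot+a)\big)*\NN_a\quad\text{on }\{y_n>t\}.
\]
Use \eqref{firstlog} with $s=3t+|z|$, and then \eqref{mu}. Since $\gamma<1$, we get
\begin{align*}
\int_{\{t<y_n\le2t\}}|y|^\gamma\,d|\NN_a+\NN_{-a}|&\le CV(|a|)\,t^\gamma\log\frac t{|a|}\int|\mu_{t/2}(z+a)-\mu_{t/2}(z)|\Big(1+\frac{|z|}t\Big)dz\\
&\le CV(|a|)\,|a|\,t^{\gamma-1}\log\frac t{|a|}.
\end{align*}
The sum over $t=2^i|a|$, $i\ge1$, is at most $CV_\gamma(|a|)$. So is the integral over $\{y_n\le2|a|\}$. Hence $g(z)=\int F(z+y)\U(dy)$ satisfies
\begin{equation}\label{second}
|g(a)+g(-a)-2g(0)|\le C|a|^\gamma V(|a|\wedge R),\qquad a_n=0 .
\end{equation}
For $|a|>R$ we have simply bounded each term by \eqref{moment}.

\emph{Step 3.} Let $x\in H\cap B_r$ and $0\le y_n<x_n$. The points $x-y$ and $(-y',0)$ differ by a vector of length at most $r$. So \eqref{first} gives
\[
|g(x-y)-g(-y',0)|\le C(I_\gamma+|y'|^\gamma I_0).
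\]
By \eqref{moment} and $r^\gamma I_0\le I_\gamma$, the $\U$-integral of the right-hand side over $\{y_n<x_n\}$ is at most $CV(x_n)I_\gamma$. Next, by the symmetry $y'\mapsto-y'$, \eqref{second} and \eqref{tail},
\[
\Big|\int_{\{y_n<x_n\}}\big(g(-y',0)-g(0)\big)\U(dy)\Big|\le CV(x_n)\sum_{i\ge0}2^{-i}(2^ir)^\gamma V(2^ir\wedge R)\le CV(x_n)I_\gamma .
\]
By Lemma \ref{l:WH}(c), we conclude that $|G_HF(x)-g(0)V(x_n)|\le CV(x_n)I_\gamma$.
\end{proof}

\begin{lemma}\label{l:harm}
If $v$ satisfies \eqref{hyp} and $r\le R/128$, then
\[
\osc_{H\cap B_r}\frac v{V(x_n)}\le C\,\frac\eps R\cdot\frac r{V_\gamma(R)}\int_r^R\frac{V_\gamma(s)}{s^2}\,ds .
\]
\end{lemma}

\begin{proof}
Put $\eta=\eps/R$. Let $\zeta$ be a smooth cutoff at scale $R$, supported in $Q_{R/16}$ and equal to $1$ in $Q_{R/32}$. Put $F=-L(\zeta v)$, which is bounded and compactly supported. By the maximum principle, $\zeta v=G_HF$. We first show that
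\begin{equation}\label{F1}
|F(y)|\le\frac{C\eta R}{(|y|\vee R)V(|y|\vee R)},\qquad y\in H .
\end{equation}

Let $\bar v=v\1_{Q_{R/2}}$. Then $|\bar v|\le C\eta V(x_n)$ by Lemma \ref{l:barrier}, and $|L\bar v|\le C\eta/V(R)$ in $H\cap Q_{R/4}$ by \eqref{W2}. For $y\in H\cap Q_{R/8}$, Lemma \ref{l:CV} gives $|\bar v(y+z)-\bar v(y)|\le C\eta V(|z|)$ for all $z$. Now
\[
-F(y)=\zeta(y)L\bar v(y)+\bar v(y)L\zeta(y)+\int\big(\zeta(y+z)-\zeta(y)\big)\big(\bar v(y+z)-\bar v(y)\big)J(z)\,dz .
\]
By Lemma \ref{l:V}, each term is at most $C\eta/V(R)$ in absolute value. If $y\notin Q_{R/8}$, then
\[
|F(y)|=|J*(\zeta v)(y)|\le C\eta V(R)\int_{\{\ell\ge|y|/3\}}(R/\ell)^n\,m(d\ell)\le\frac{C\eta R}{|y|V(|y|)} .
\]
This proves \eqref{F1}.

In $H\cap B_{R/128}$ we have $F=F_0:=J*((1-\zeta)v)$, and $|(1-\zeta)v|\le W_\eps(y_n)\1_{\{|y|\ge R/32\}}$. By \eqref{W2}, $|F_0(0)|\le C\eta/V(R)$. By \eqref{sym} and \eqref{W3} with $\rho=R/64$,
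\[
|F_0(y)-F_0(0)|\le C|y|\,\eta V(R)\int_{\{\ell\ge R/64\}}\frac{m(d\ell)}\ell\le\frac{C\eta|y|}{RV(R)},\qquad y\in B_{R/128}.
\]
Together with \eqref{F1}, this shows that $\tilde F=F-F_0(0)\1_{\{y_n<R\}}$ satisfies
\[
|\tilde F(y)|\le C\eta|y|^\gamma b(y_n)\ \text{ in }H,\qquad b(s)=\frac R{(s\vee R)V_\gamma(s\vee R)} .
\]
Proposition \ref{p:flat} bounds the oscillation of $G_H\tilde F/V(x_n)$ by the stated quantity plus $C\eta r/R$.

By Lemma \ref{l:WH}(c), the quotient $G_H\1_{\{y_n<R\}}/V(x_n)$ lies between $V(R-r)$ and $V(R)$ in $H\cap B_r$. So the constant part of $F$ contributes at most $C\eta r/R$, by \eqref{W1}. Finally, $\eta r/R$ is dominated by the part $R/2<s<R$ of the stated integral.
\end{proof}

\subsection{Oscillation lemma}

We return to the setting of Section \ref{s:pot}. If $D$ is $C^{1,1}$, take $\varpi(s)=Cs$, $\gamma=1/2$ and $\Omega=\omega+\varpi^*$. Otherwise fix $\gamma\in(0,1)$ and put
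\[
\Omega(r)=\omega(r)+\varpi^*(r)+r^\gamma\int_r^\infty\frac{\varpi(s\wedge1)}{s^{1+\gamma}}\,ds .
\]
In both cases $\Omega(r)/r$ is non-increasing. If $D$ is $C^{1,\alpha}$ with $\alpha<1$, we take $\gamma=(1+\alpha)/2$. Thus $\Omega(r)\le C(\omega(r)+r^\alpha)$ whenever $D$ is $C^{1,\alpha}$, $0<\alpha\le1$.

\begin{lemma}[Oscillation lemma]\label{l:osc}
Let $f$ and $N$ be as in Proposition \ref{p:decay}. At every boundary point, and for $t\le R_0/128$,
\[
\osc_{\Gamma\cap B_t}\Big(\frac{G_Df}{V(d)}-\frac{G_Hf}{V(x_n)}\Big)\le CN\Omega(t).
\]
\end{lemma}

\begin{proof}
We use the notation of the proof of Proposition \ref{p:decay}, where now $A\le CN$. By \eqref{G1} and \eqref{W1}, $|V(d)-V(x_n)|\le C\varpi(t)V(x_n)$ in $\Gamma\cap B_t$. So we may replace $V(d)$ by $V(x_n)$, with an error of at most $CN\varpi(t)$.

Choose $j$ with $R_j/256<t\le R_j/128$, and write $u-G_Hf=\sum_{k=0}^jv_k+(u-u_j)$. By \eqref{cone}, the last term contributes at most $CN\varpi^*(t)$. By \eqref{vk} and Lemma \ref{l:harm}, the sum contributes at most
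\[
CN\sum_{k=0}^j\frac{\varpi(R_k)}{V(R_k)}\;t\int_t^{R_k}\Big(\frac s{R_k}\Big)^\gamma\frac{V(s)}{s^2}\,ds .
\]
Since $V(s)\le V(R_k)$, this is at most $CN\sum_{k\le j}\varpi(R_k)(t/R_k)^\gamma$, which settles the second definition of $\Omega$. If $D$ is $C^{1,1}$, we use instead $\varpi(R_k)\le CV(R_k)$ and $\sum_{R_k\ge s}(s/R_k)^\gamma\le C$. This gives the bound $CN\omega(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Let $L$ be bounded, $|f|\le\1_D$, $u=G_Df$ and $w=u/V(d)$. We will prove that
\begin{equation}\label{goal}
|w(x)-w(y)|\le C\Omega(|x-y|),\qquad x,y\in D .
\end{equation}
By the approximation of Section \ref{s:limit}, the estimate \eqref{goal} then holds for every unimodal operator. For such an operator $\Omega(0+)=0$, and the theorem follows.

\emph{Step 1: pairs close to the boundary.} We show that
\begin{equation}\label{coarse}
|w(x)-w(y)|\le C\Omega(r),\qquad r=|x-y|+d(x).
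\end{equation}
Since $|w|\le C$, we may assume that $r$ is small. By Lemma \ref{l:osc} and Proposition \ref{p:flat} with exponent $0$, we have $\osc_{\Gamma\cap B_t}w\le C\Omega(t)$ at every boundary point.

Let $z_x,z_y$ be boundary points nearest to $x,y$, with inner normals $\nu_x,\nu_y$. Then $|z_x-z_y|\le2r$, and $\nu_x\cdot\nu_y>0.8$ for small $r$. So $z_x+10r\nu_x$ lies in the cones at both $z_x$ and $z_y$, within distance $12r$ of their vertices. The first cone contains $x$ and the second contains $y$. This gives \eqref{coarse}.

\emph{Step 2: interior pairs.} Let $t=d(x)$ and $a=y-x$. If $|a|>t/4$, then \eqref{coarse} implies \eqref{goal}. So let $|a|\le t/4$, and choose coordinates with $x=te_n$. Put
\[
v(z)=u(z)-w(x)V(z_n),\qquad\mathcal E(z)=V(d(z))-V(z_n).
\]
Then $v(x)=0$, $|Lv|\le1$ in $B(x,t)$, and $v=(w-w(x))V(d)+w(x)\mathcal E$. By \eqref{coarse}, the first summand is at most $C\Omega(t)(1+|z-x|/t)V(t+|z-x|)$ in absolute value. So \eqref{interior} and \eqref{mu}, with radius $t/4$, give
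\begin{equation}\label{vy}
|v(y)|\le CV(t)\Big(V(|a|)+\frac{|a|}t\Omega(t)\Big)+C\int M(\ell)\,m_{t/4}(d\ell),
\end{equation}
where $M(\ell)=|B_\ell|^{-1}\int|\1_{B(y,\ell)}-\1_{B(x,\ell)}|\,|\mathcal E|$.

By \eqref{G1}, $|\mathcal E(z)|\le W_{|z|\varpi(|z|)}(z_n)$. The ball $B_{2|a|}$ contributes to $M(\ell)$ only if $\ell\ge t-3|a|\ge|a|$. Its contribution is then at most $C(|a|/\ell)^n\varpi(|a|)V(|a|)$, by \eqref{W1}.

Next consider an annulus $\{\rho\le|z|<2\rho\}$ with $\rho=2^i|a|$, $i\ge1$. There $|z-(sa',0)|\ge\rho/2$ for $0\le s\le1$. By \eqref{sym} and \eqref{W3}, the annulus contributes at most $C(|a|/\ell)\varpi(\rho)V(\rho)$. It contributes nothing if $\rho>2t+\ell$. Summing, and using the concavity of $\varpi^*$, we get
\[
M(\ell)\le C\frac{|a|}\ell\varpi^*(t+\ell)V(t+\ell)\le C|a|\varpi^*(t)\Big(\frac1\ell+\frac1t\Big)V(t+\ell).
\]
By \eqref{mt}, the last term in \eqref{vy} is at most $C|a|\varpi^*(t)V(t)/t$.

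Finally, $|\mathcal E(y)|\le C|a|\varpi(t)V(t)/t$ by \eqref{G2} and \eqref{W1}. Since $V(d(y))\asymp V(t)$, we obtain
\[
|w(y)-w(x)|=\frac{|v(y)-w(x)\mathcal E(y)|}{V(d(y))}\le C\Big(V(|a|)+\frac{|a|}t\Omega(t)\Big)\le C\Omega(|a|).
\]
This proves \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{t3}}

Use coordinates at $z$. For a small $\rho>0$ put
\[
f(y)=\operatorname{sgn}(y_1)\1_{(-\rho,\rho)^n}(y),\qquad x=r(e_1+e_n),\qquad x^0=re_n,
\]
where $r\le\rho/4$ is small. Both points lie in $\Gamma\cap B_{2r}$. First let $L$ be bounded. By symmetry, $G_Hf(x^0)=0$. We estimate $G_Hf(x)$ from below.

Condition on the last $n-1$ coordinates of all steps of the walk. The first coordinates are then independent, symmetric and unimodal, and hence their sum is symmetric and unimodal. So for each Borel set $E\subset\R^{n-1}$, the measure
\[
\nu_E(A)=G_H\big(x,\{y_1-r\in A,\ (y_2,\dots,y_n)\in E\}\big)
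\]
is symmetric and unimodal. Take $E=(-\rho,\rho)^{n-1}$. Then $\nu_E(\R)\le V(r)V(\rho)$ by \eqref{slab}, and so
\[
G_Hf(x)=\nu_E((-r,r))-\nu_E((\rho-r,\rho+r))\ge\nu_E((-r,r))-C\frac r\rho V(r)V(\rho).
\]

By \eqref{tail}, there is $K=K(n)\ge1$ such that $\U(y_n<s,\ |y'|<Ks/2)\ge V(s)/2$ for all $s>0$. Use this with $s=r$ and $s=t/2$ in Lemma \ref{l:WH}(c). For $t\ge2r$ we get
\[
G_H\big(x,\{y_n<t,\ |y'-x'|<Kt\}\big)\ge\tfrac18V(r)V(t),\qquad G_H\big(x,\{y_n<t\}\big)\le V(r)V(t).
\]
Let $t_{-1}=0$ and $t_0=2r$, and choose $t_j$ with $V(t_j)=16^jV(2r)$ for $j\ge1$. Put $E_j=E\cap\{t_{j-1}\le y_n<t_j\}$. If $Kt_j\le\rho$, then unimodality gives
\[
\nu_{E_j}((-r,r))\ge\frac r{Kt_j}\nu_{E_j}((-Kt_j,Kt_j))\ge\frac{rV(r)V(t_j)}{16Kt_j}\ge\frac{rV(r)}{256K}\int_{t_j}^{t_{j+1}}\frac{V(s)}{s^2}\,ds .
\]

Sum over these $j$, and apply Lemma \ref{l:osc} with $N\le CV(\rho)$. We obtain
\[
w(x)-w(x^0)\ge\frac r{256K}\int_{2r}^{\rho/K}\frac{V(s)}{s^2}\,ds-C\frac r\rho V(\rho)-CV(\rho)\big(\omega(r)+r^\alpha\big).
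\]
The constants do not depend on $L$, $\rho$ or $r$. So this inequality passes to every unimodal operator, by Section \ref{s:limit}.

For the given operator, $r^\alpha\le C\omega(r)$ and $V(0+)=0$. Fix $\rho$ so small that the last term is at most $\omega(r)/(1024K)$. As $r\to0$, the first term equals $\omega(2r)/(512K)-O(r)$, and $r=o(\omega(r))$. Hence $w(x)-w(x^0)\ge c\,\omega(r)$ for all small $r$. \qed

\section{Operators which are not unimodal}\label{s:beyond}

\subsection{Proof of Theorem \ref{t4}(a)}

We use two known facts.
\begin{itemize}
\item For a symmetric process on $\R$ with unbounded exponent, $\E^s\tau_{(-r,r)}\asymp V(r)V(r-|s|)$ with absolute constants \cite[Proposition 3.5]{GRy}. This settles the case $n=1$.
\item For an isotropic process with unbounded exponent, Gaussian coefficient $\sigma$ and L\'evy measure $\nu$, one has $\sigma+\int(1\wedge|y|^2)\nu(dy)\le C(n)V(1)^{-2}$ \cite[Proposition 2.4]{BGR}.
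\end{itemize}

Let $n\ge2$. By scaling we may assume $r=1$ and $V(1)=1$. Let $L_1$ and $P_t$ be the generator and the semigroup of the first coordinate. For $0<\delta<1/8$, let $\phi(s)$ be its mean exit time from $(1/2,1-\delta)$. Then $\phi\le C$, and $P_t\phi\ge\phi-t$ on $\R$ by the Markov property. So for $\eps<\delta$ the mollification $\phi_\eps$ belongs to $C_c^\infty((1/4,1))$ and satisfies $L_1\phi_\eps\ge-1$ on $\R$. Put
\[
\beta=\frac{n-1}2,\qquad v(x)=|x|^{-\beta}\phi_\eps(|x|).
\]

Let $s=|x|\in[1/4,1]$ and $\ell\le1/8$. Let $q_\ell(\tau)=c_n\ell^{-1}(1-\tau^2/\ell^2)^{(n-3)/2}$, $|\tau|<\ell$, be the density of one coordinate on $\partial B_\ell$. The substitution $\varrho=|x+y|$ gives
\[
\fint_{\partial B_\ell}v(x+y)=s^{-\beta}\int_{s-\ell}^{s+\ell}\phi_\eps(\varrho)\,q_\ell(\varrho-s)\Big(1-\frac{\ell^2-(\varrho-s)^2}{4s\varrho}\Big)^{\frac{n-3}2}d\varrho .
\]
The last factor is $1+O(\ell^2)$. Also $\Delta v=s^{-\beta}\big(\phi_\eps''-\beta(\beta-1)s^{-2}\phi_\eps\big)$. Jumps longer than $1/8$ contribute $O(1)$ to both $Lv$ and $L_1\phi_\eps$. Therefore
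\[
Lv(x)\ge s^{-\beta}L_1\phi_\eps(s)-C\ge-C .
\]
In $B_{1/4}$ we have $v=0$, so $Lv\ge0$ there. Dynkin's formula now gives $v(x)\le C\,\E^x\tau_{B_1}$.

Let $\eps\to0$ and then $\delta\to0$. The one-dimensional estimate gives $\E^x\tau_{B_1}\ge cV(1-|x|)$ for $3/4\le|x|<1$. For $|x|<3/4$, apply Dynkin's formula to a fixed bump function. \qed

\subsection{Proof of Theorem \ref{t4}(b)}

Let
\[
Lv(x)=\sum_{i=1}^2\int_{-1}^1\big(v(x+se_i)-v(x)\big)\frac{ds}{|s|}.
\]
Its exponent is comparable to $\log(1+|\xi|^2)$. By \eqref{defV}, $V(t)\asymp(\log(1/t))^{-1/2}$ near $0$ in every direction.

Let $D$ be a smooth bounded domain which agrees with $\{x_2>-x_1^2\}$ in $B_1$. Fix $p\in(1/3,1/2)$, and put
\[
\varrho=(x_1^4+x_2^2)^{1/2},\qquad T=\log(1/\varrho),\qquad\Phi=T^{-p}\chi(x_2/\varrho)\zeta(x),\qquad\Phi(0)=0 .
\]
Here $\chi$ and $\zeta$ are smooth with values in $[0,1]$. The function $\chi$ equals $0$ on $[-1,-1/2]$ and $1$ on $[-1/4,1]$. The function $\zeta$ is supported in $B_{1/2}$ and equals $1$ near $0$. Then $\Phi$ is continuous, is smooth away from $0$, and vanishes outside $D$.

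We estimate $L\Phi(x)$ from below as $x\to0$. We have $|\partial_1\Phi|\le CT^{-p}\varrho^{-1/2}$ and $|\partial_2\Phi|\le CT^{-p}\varrho^{-1}$, and $\Phi\ge0$. So horizontal jumps with $|s|\le10\sqrt\varrho$ and vertical jumps with $|s|\le10\varrho$ contribute at least $-CT^{-p}$. For the remaining jumps, the term $-\Phi(x)$ contributes at least $-3T^{1-p}$.

For a small fixed $c>0$ we also have
\begin{align*}
\Phi(x+se_2)&\ge(\log(2/s))^{-p}&&\text{if }10\varrho<s<c,\\
\Phi(x+se_1)&\ge(\log(2/s^2))^{-p}&&\text{if }10\sqrt\varrho<|s|<c .
\end{align*}
Each of these two ranges contributes at least $(1-o(1))T^{1-p}/(1-p)$. Since $p>1/3$, we get
\[
L\Phi\ge\Big(\frac2{1-p}-3-o(1)\Big)T^{1-p}>0\quad\text{near }0 .
\]
Away from $0$ the function $L\Phi$ is bounded, so $-L\Phi\le C$ in $D$. Dynkin's formula in $\{d_D>\eps\}$, followed by $\eps\to0$, gives $\Phi(x)\le C\,\E^x\tau_D$. At $x=te_2$ with $t$ small we have $d_D(x)=t$, and therefore
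\[
\frac{\E^x\tau_D}{V(d_D(x))}\ge c\,(\log(1/t))^{1/2-p}\longrightarrow\infty\quad\text{as }t\to0 .
\]
This completes the proof. \qed

\end{document}
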